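# A short proof of the Carleson measure theorem for mixed-norm Bergman spaces on homogeneous Siegel domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calzi and Peloso characterized the Carleson and vanishing Carleson measures for mixed-norm Bergman spaces on homogeneous Siegel domains. We prove their theorem, for all exponents, from the sub-mean-value inequality and one elementary inequality of Young type. The proof uses no sampling theorem, no Bergman kernel estimate and no Khintchine inequality. It also removes a restriction from the compactness statement. A supplement replaces their synthesis hypothesis by an explicit condition on the parameters.

## 1. The theorem

### Setting

We use the setting of [CP, §§1, 3, 4]. Our $p,q,r,\mathbf v$ are called $p_1,q_1,p,\mathbf b+\mathbf d$ there. Inequalities between vectors are componentwise, and $a'$ is the exponent conjugate to $\max(1,a)$.

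Let $E$ be a complex and $F$ a real finite-dimensional space, and let $\Omega\subset F$ be an open convex cone containing no line. Let $\Phi:E\times E\to F_{\mathbb C}$ be hermitian, with $\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for $\zeta\ne0$. The Siegel domain
$$D=\{z=(\zeta,\xi)\in E\times F_{\mathbb C}:\ \rho(z):=\operatorname{Im}\xi-\Phi(\zeta,\zeta)\in\Omega\}$$
is assumed homogeneous. We also write $z=(n,h)$, where $n=(\zeta,\operatorname{Re}\xi)\in\mathcal N:=E\times F$ and $h=\rho(z)$. We use only the following classical structure [V, G].

* The product $(\zeta,x)(\zeta',x')=(\zeta+\zeta',x+x'+2\operatorname{Im}\Phi(\zeta,\zeta'))$ makes $\mathcal N$ a group, with Lebesgue measure $dn$ as two-sided Haar measure. It acts on $D$ by the biholomorphisms $(n,h)\mapsto(n_0n,h)$.
* A group $T$ acts linearly and simply transitively on $\Omega$. We fix $e\in\Omega$ and identify $t\in T$ with $t\cdot e$. In Vinberg's coordinates, $T$ is the subset $\{t_{ii}>0\text{ for all }i\}$ of a Euclidean space of generalized triangular matrices, and $|t\cdot e|\asymp|t|^2$. Its left and right Haar measures are
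$$d\nu_\Omega=\prod_i t_{ii}^{-1-m_i}\,dt\qquad\text{and}\qquad \prod_i t_{ii}^{-1-m_i'}\,dt, \tag{1}$$
where $\mathbf m,\mathbf m'\ge0$ are the structure constants of the cone.
* The characters $\Delta^{\mathbf s}(t)=\prod_i t_{ii}^{2s_i}$, viewed as functions on $\Omega$, extend holomorphically to $\Omega+\mathrm iF$.
* For each $t\in T$ there is $g\in GL(E)$ with $t\cdot\Phi=\Phi\circ(g\times g)$. Then $g\times t$ preserves $D$, and its Jacobian on $\mathcal N$ is $\Delta^{-\mathbf v}(t)$ for a fixed vector $\mathbf v$.

The maps $\gamma=n_0\circ(g\times t)$ form a group $G$ acting transitively on $D$, and $\rho(\gamma z)=t\cdot\rho(z)$. Let $o$ be the point $(\zeta,\xi)=(0,\mathrm ie)$.

Write $B(z,R)$ for the open Bergman ball, and $B_\Omega(h,R)$ for the ball of the quotient metric on $\Omega$, so that $\rho(B(z,R))=B_\Omega(\rho(z),R)$. These metrics are invariant under $G$ and $T$ respectively, and their balls are relatively compact. For a positive Radon measure $\mu$ on $D$, put
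$$M_R\mu(z)=\mu(B(z,R)).$$

For $p,q\in(0,\infty]$ let
$$\|u\|_{L^{p,q}_{\mathbf s}}=\Big\|\,\Delta^{\mathbf s}(h)\,\|u(\cdot,h)\|_{L^p(dn)}\Big\|_{L^q(\nu_\Omega)} .$$
We say that $u$ has *vanishing tails* in this space if $\|u\,1_{D\setminus B(o,\tau)}\|_{L^{p,q}_{\mathbf s}}\to0$ as $\tau\to\infty$. Let $A$ be the space of holomorphic functions in $L^{p,q}_{\mathbf s}$, and let $A_0$ consist of those with vanishing tails. For $X=A$ or $A_0$, and $0<r<\infty$, set
$$C_X(\mu)=\sup\Big\{\int|f|^r\,d\mu:\ f\in X,\ \|f\|_A\le1\Big\}\in[0,\infty].$$

A *lattice* is a family $(z_{jk})$ in $D$, with $\rho(z_{jk})=h_k$, such that for some $\delta>0$:

* the balls $B(z_{jk},\delta)$ are pairwise disjoint, and so are the balls $B_\Omega(h_k,\delta)$;
* the balls $B(z_{jk},4\delta)$ cover $D$.

Write $\|\lambda\|_{\ell^{p,q}}=\big\|\,\|\lambda_{jk}\|_{\ell^p_j}\big\|_{\ell^q_k}$ and $K^{\mathbf s'}_{z'}(z)=\Delta^{\mathbf s'}\big(\frac{\xi-\overline{\xi'}}{2\mathrm i}-\Phi(\zeta,\zeta')\big)$. The following hypothesis is part of property $(L)^{p,q}_{\mathbf s,\mathbf s',0}$ of [CP, Definition 4.5].

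> **(L)** There are a lattice and a real vector $\mathbf s'$ such that, for every finitely supported $\lambda$, the function $\sum\lambda_{jk}\,\Delta^{\mathbf v/p-\mathbf s-\mathbf s'}(h_k)\,K^{\mathbf s'}_{z_{jk}}$ lies in $A_0$ and has norm $\lesssim\|\lambda\|_{\ell^{p,q}}$.

### Statement

**Theorem 1.** *Let $p,q\in(0,\infty]$, $r,R\in(0,\infty)$ and $\mathbf s>\frac1{2q}\mathbf m$. Put*
$$p^*=(p/r)',\qquad q^*=(q/r)',\qquad \mathbf s^*=\max(1,r/p)\,\mathbf v-r\mathbf s .$$
*Assume that $p,q\le r$, or that (L) holds. Then, for every positive Radon measure $\mu$ on $D$,*
$$C_{A_0}(\mu)\asymp C_A(\mu)\asymp\|M_R\mu\|_{L^{p^*,q^*}_{\mathbf s^*}}, \tag{2}$$
*with constants independent of $\mu$. Each of $A$ and $A_0$ embeds compactly in $L^r(\mu)$ if and only if $M_R\mu$ has vanishing tails in $L^{p^*,q^*}_{\mathbf s^*}$.*

In [CP], vanishing is expressed as membership in the closure of $C_c(D)$. This agrees with vanishing tails for continuous functions, and for all functions in the space when the exponents are finite. For $M_R\mu$ with $p^*=\infty$ it has to be read as vanishing tails. Indeed, a point mass gives a compact embedding, while its $M_R\mu$ is the indicator of a ball.

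### Previous work and what is new

Theorem 1 contains the main theorem of Calzi and Peloso, which they state in two parts: [CP, Theorem 5.4] for $p,q\le r$, and [CP, Theorem 5.5] under (L). They extended results of Luecking [L1, L2] and, for tubes over symmetric cones, of Nana and Sehba [NS].

Theirs is the only proof I know in this generality. It first discretizes the condition on $M_R\mu$ through a four-way equivalence [CP, Lemma 5.1]. It then uses Khintchine's inequality and three results of the memoir [CP0]: the sampling theorem (Theorem 3.23), Korányi's lemma (Theorem 2.47), and the computation of the mixed norms of the kernels (Proposition 2.41).

We keep Luecking's outline, namely mean values for sufficiency and random signs for necessity, but need none of these inputs.

| In [CP] | Here |
|---|---|
| Sampling theorem and discretization lemma | One Young inequality (Lemma 2) |
| Korányi's lemma | A zero-free function is bounded below on one fixed ball |
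| Mixed norms of kernels | Translates of one function all have the same norm |
| Khintchine's inequality | Flipping one sign |
| Decay of kernels at infinity, and Lemma 5.6, for compactness | Estimate (2), applied to the tails of $\mu$ |

The last change also removes the assumption $r<q$ from the compactness part of [CP, Theorem 5.5]. The sign flip and the truncation of $\mu$ are standard devices.

Sections 2 and 3 contain the whole proof. Section 4 is an optional supplement. The separate results of [CP] on reverse Carleson measures are not treated here.

## 2. Invariance and two lemmas

On the leaf $\rho^{-1}(h)$ put $d\nu_h=\Delta^{\mathbf v}(h)\,dn$. By the Jacobian formula, $\gamma\in G$ carries $\nu_h$ to $\nu_{t\cdot h}$. Hence the measure and the quasi-norms
$$\nu=\int_\Omega\nu_h\,d\nu_\Omega(h),\qquad \|u\|_{a,b}=\big\|\,\|u\|_{L^a(\nu_h)}\big\|_{L^b(\nu_\Omega)}$$
are $G$-invariant. Set
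$$w=\Delta^{\mathbf s-\mathbf v/p}\circ\rho,\qquad \hat\mu=w^{-r}\mu .$$
We have $w(\gamma z)=w(\gamma o)w(z)$, so $w\asymp w(\gamma o)$ on $B(\gamma o,R)$, uniformly in $\gamma$. Since $r/p+1/p^*=\max(1,r/p)$, it follows that
$$\|f\|_A=\|wf\|_{p,q},\qquad \int|f|^rd\mu=\int|wf|^rd\hat\mu,\qquad \|M_R\mu\|_{L^{p^*,q^*}_{\mathbf s^*}}\asymp\|M_R\hat\mu\|_{p^*,q^*}. \tag{3}$$

For holomorphic $\varphi$ define $\varphi_\gamma=w(\gamma o)^{-1}\varphi\circ\gamma^{-1}$, so that $w\varphi_\gamma=(w\varphi)\circ\gamma^{-1}$. Thus $\varphi\mapsto\varphi_\gamma$ is an isometry of $A$ and of $A_0$. If $\varphi$ has no zeros, then for each $R$
$$|w\varphi_\gamma|\ge \inf_{B(o,R)}|w\varphi|>0\quad\text{on }B(\gamma o,R). \tag{4}$$

Let $\alpha$ be either $\nu$ or the counting measure of a lattice. In both cases $\alpha=\int\alpha_h\,d\bar\alpha(h)$, with $\alpha_h$ carried by $\rho^{-1}(h)$. For a lattice, $\bar\alpha$ counts the points $h_k$, and $\alpha_{h_k}$ counts the points $z_{jk}$. Put
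$$\|u\|_{a,b;\alpha}=\big\|\,\|u\|_{L^a(\alpha_h)}\big\|_{L^b(\bar\alpha)}.$$
This is $\|u\|_{a,b}$ in the first case and the $\ell^{a,b}$ norm in the second.

**Lemma 2 (Young's inequality).** *If $1\le a\le a_1\le\infty$, $1\le b\le b_1\le\infty$ and $u\ge0$, then*
$$\|M_R(u\alpha)\|_{a_1,b_1}\lesssim\|u\|_{a,b;\alpha}.$$

*Proof.* Suppose that two Radon measures $\beta,\beta_1$, both on $D$ or both on $\Omega$, give mass at most $c$ to every ball of radius $R$. Let $Pu(x)$ be the $\beta$-integral of $u$ over the ball of radius $R$ about $x$. For $a<\infty$, Hölder's inequality gives $(Pu)^a\le c^{a-1}P(u^a)$. So $P$ is bounded from $L^a(\beta)$ to $L^\infty(\beta_1)$ and, by Tonelli's theorem, to $L^a(\beta_1)$. Hence
$$\|Pu\|_{L^{a_1}(\beta_1)}\lesssim_c\|u\|_{L^a(\beta)}. \tag{5}$$
For $a=\infty$ this is trivial.

The measures $\nu_\Omega,\nu_h,\bar\alpha,\alpha_h$ all satisfy the mass bound with a single $c$:

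* For $\nu_\Omega$ this follows from invariance.
* A ball of radius $R$ meeting the leaf $\rho^{-1}(h)$ at $z$ lies in $B(z,2R)$, and $\nu_h(B(z,2R))=\nu_e(B(o,2R))<\infty$.
* By disjointness, a ball of radius $R$ contains at most $\nu(B(o,R+\delta))/\nu(B(o,\delta))$ lattice points. The same argument applies to the $h_k$.

For $\rho(z)=h$ we have
$$M_R(u\alpha)(z)=\int_{B_\Omega(h,R)}\int_{B(z,R)}u\,d\alpha_{h'}\,d\bar\alpha(h').$$
Minkowski's inequality and (5) on $D$ therefore give
$$\|M_R(u\alpha)\|_{L^{a_1}(\nu_h)}\lesssim\int_{B_\Omega(h,R)}\|u\|_{L^a(\alpha_{h'})}\,d\bar\alpha(h').$$
Now apply (5) on $\Omega$. ∎

**Lemma 3.** *If $\mathbf s>\frac1{2q}\mathbf m$, then $A_0$ contains a function without zeros.*

*Proof.* Choose a basis $(\ell_k)$ of $F^*$ consisting of forms positive on $\overline\Omega\setminus\{0\}$. For a large integer $N$ let
$$\varphi(\zeta,\xi)=\prod_k(\ell_k(\xi)+\mathrm i)^{-2N}.$$
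On $D$ we have $\operatorname{Im}\ell_k(\xi)=\ell_k(h+\Phi(\zeta,\zeta))\gtrsim|h|+|\zeta|^2$. Hence
$$\prod_k|\ell_k(\xi)+\mathrm i|^2\gtrsim(1+|\xi|)^2\gtrsim(1+|n|)(1+|h|).$$
Put $\psi(n)=(1+|n|)^{-N}$ and $\omega_{\mathbf s}(h)=\Delta^{\mathbf s}(h)(1+|h|)^{-N}$. Then
$$\Delta^{\mathbf s}(h)\,|\varphi(n,h)|\lesssim\psi(n)\,\omega_{\mathbf s}(h). \tag{6}$$
Here $\omega_{\mathbf s}(t\cdot e)\asymp(1+|t|)^{-2N}\prod_i t_{ii}^{2s_i}$. For large $N$, therefore, $\psi\in L^p\cap C_0(\mathcal N)$ and, by (1), $\omega_{\mathbf s}\in L^q(\nu_\Omega)\cap C_0(\Omega)$. Thus $\varphi\in A_0$. ∎

## 3. Proof of Theorem 1

Clearly $C_{A_0}\le C_A$. By (3), estimate (2) follows once we prove
$$C_A(\mu)\lesssim\|M_R\hat\mu\|_{p^*,q^*}\lesssim C_{A_0}(\mu).$$

**Step 1: sufficiency.** For holomorphic $f$ and $\theta>0$,
$$|wf|^\theta\lesssim M_R(|wf|^\theta\nu)\quad\text{on }D. \tag{7}$$
At $o$ this is the sub-mean-value inequality for $|f|^\theta$ on a small Euclidean ball. Applying it to the functions $f_\gamma$ gives it at every point, with the same constant.

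Take $\theta=\min(1,p,q)$ in (7), and apply Lemma 2 with $(a,b)=(p/\theta,q/\theta)$. This gives
$$\|wf\|_{p_1,q_1}\lesssim\|f\|_A\qquad(p\le p_1\le\infty,\ \ q\le q_1\le\infty). \tag{8}$$
Now take $\theta=r$ in (7), and use Tonelli's theorem, Hölder's inequality and (8):
$$\begin{aligned}\int|wf|^rd\hat\mu&\lesssim\int|wf|^r\,M_R\hat\mu\,d\nu\\&\le\|wf\|^r_{\max(p,r),\max(q,r)}\,\|M_R\hat\mu\|_{p^*,q^*}\lesssim\|f\|_A^r\,\|M_R\hat\mu\|_{p^*,q^*}.\end{aligned}$$

**Step 2: necessity when $p,q\le r$.** Here $p^*=q^*=\infty$. Take $\varphi$ from Lemma 3. By (4),
$$M_R\hat\mu(\gamma o)\lesssim\int|w\varphi_\gamma|^rd\hat\mu\le C_{A_0}(\mu)\,\|\varphi\|_A^r$$
for every $\gamma\in G$. Since $G$ is transitive, this is the required bound.

**Step 3: necessity under (L).** We have $K^{\mathbf s'}_{z'}K^{-\mathbf s'}_{z'}=1$ and $K^{\mathbf s'}_{\gamma z'}(\gamma z)=\Delta^{\mathbf s'}(t)K^{\mathbf s'}_{z'}(z)$. Indeed, both identities hold when $z=z'$, and both sides are holomorphic in $z$ and antiholomorphic in $z'$.

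Write $i=(j,k)$ and choose $\gamma_i\in G$ with $\gamma_io=z_i$. By these identities, $\varphi=K_o^{\mathbf s'}$ has no zeros, and the sum in (L) is $\sum\lambda_i\varphi_i$, where $\varphi_i=\varphi_{\gamma_i}\in A_0$. In particular, for independent uniform signs $\varepsilon_i=\pm1$ and finitely supported $\lambda$,
$$\mathbb E\Big\|\sum_i\varepsilon_i\lambda_i\varphi_i\Big\|_A^r\lesssim\|\lambda\|_{\ell^{p,q}}^r. \tag{9}$$

Flipping $\varepsilon_i$ changes a finite sum $\sum_l\varepsilon_lc_l$ by $\pm2c_i$, so one of the two values has modulus at least $|c_i|$. Therefore
$$\max_i|c_i|^r\le2\,\mathbb E\Big|\sum_l\varepsilon_lc_l\Big|^r. \tag{10}$$

Let $B_i=B(z_i,R+4\delta)$. These balls have bounded overlap, by the count in the proof of Lemma 2. Given a finitely supported $\lambda\ge0$, put $f_\varepsilon=\sum\varepsilon_i\lambda_i^{1/r}\varphi_i$. Bounded overlap, (4) and (10) give, pointwise,
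$$\sum_i\lambda_i1_{B_i}\lesssim\max_i\lambda_i|w\varphi_i|^r\le2\,\mathbb E|wf_\varepsilon|^r .$$
Integrate against $\hat\mu$ and use (9):
$$\sum_i\lambda_i\,\hat\mu(B_i)\lesssim C_{A_0}(\mu)\,\mathbb E\|f_\varepsilon\|_A^r\lesssim C_{A_0}(\mu)\,\|\lambda\|_{\ell^{p/r,q/r}}.$$
Apply the converse of Hölder's inequality in $j$ and then in $k$, testing on unit vectors when an exponent is at most $1$. We obtain
$$\|(\hat\mu(B_i))\|_{\ell^{p^*,q^*}}\lesssim C_{A_0}(\mu).$$

Finally, every $z$ is within $4\delta$ of some $z_i$, and then $B(z,R)\subset B_i$. Thus
$$M_R\hat\mu(z)\le\sum_{z_i\in B(z,4\delta)}\hat\mu(B_i).$$
Lemma 2 for the counting measure, with radius $4\delta$, now gives $\|M_R\hat\mu\|_{p^*,q^*}\lesssim C_{A_0}(\mu)$. This completes the proof of (2).

**Step 4: compactness.** Let $X=A$ or $A_0$, and let $\mu_\tau$ be the restriction of $\mu$ to $D\setminus B(o,\tau)$. For $\tau>R$,
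$$1_{D\setminus B(o,\tau+R)}\,M_R\mu\le M_R\mu_\tau\le1_{D\setminus B(o,\tau-R)}\,M_R\mu .$$
By (2) applied to $\mu_\tau$, the function $M_R\mu$ has vanishing tails if and only if $C_X(\mu_\tau)\to0$.

Suppose that $X$ embeds compactly in $L^r(\mu)$. The continuous functions $f\mapsto\int|f|^rd\mu_\tau$ on $L^r(\mu)$ decrease to $0$. By Dini's theorem they do so uniformly on the closure of the image of the unit ball of $X$. Hence $C_X(\mu_\tau)\to0$.

Conversely, suppose that $C_X(\mu_\tau)\to0$; in particular $X\subset L^r(\mu)$. By (8) with $p_1=q_1=\infty$ and Montel's theorem, every sequence in the unit ball of $X$ has a locally uniformly convergent subsequence $(f_k)$. For every $\tau$,
$$\limsup_{k,l\to\infty}\int|f_k-f_l|^rd\mu\lesssim C_X(\mu_\tau).$$
So $(f_k)$ is Cauchy in $L^r(\mu)$, and the embedding is compact. ∎

## 4. Supplement: an explicit condition in place of (L)

Hypothesis (L) is closely tied to the boundedness of Bergman projectors; see [CP1]. In [CP, Propositions 4.9 and 4.10] it is obtained from the Besov space theory of [CP0] when
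$$\mathbf s>\frac{\mathbf m}{2q}+\Big(\frac1{\min(p,p')}-\frac1q\Big)_+\frac{\mathbf m'}2\qquad\text{and}\qquad\mathbf s>\frac{\mathbf v}p+\frac{\mathbf m'}{2q'}. \tag{11}$$
Step 3 needs only the averaged estimate (9), for one lattice and any zero-free $\varphi\in A_0$. That estimate can be checked directly.

**Theorem 4.** *Let $\kappa=\min(p,q,2)$ if $p,q<\infty$, and $\kappa=\min(p,q,1)$ otherwise. The conclusions of Theorem 1 hold for every $r$, without assuming (L), if*
$$\boldsymbol\eta:=\mathbf s-\frac{\mathbf m}{2q}-\Big(\frac1\kappa-\frac1q\Big)\frac{\mathbf m'}2>0 .$$

For finite $p,q$ this range contains (11). It is strictly larger when $p>2$, $q>p'$ and $\mathbf m'\ne0$. On the upper half-plane $\mathbf m=\mathbf m'=0$, so all $p,q\in(0,\infty]$ and $s>0$ are covered. This recovers the unconditional statement [CP, Theorem 2.1].

*Proof.* We use Schur's test, as is customary for positive Bergman operators.

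*Schur's test on a group.* Let $H$ be a Lie group with left Haar measure $dx$. Let $U$ be a relatively compact open neighbourhood of the identity, and suppose that the sets $x_iU$ are disjoint. Let $\chi_1,\chi_2\ge0$ be integrable for left and right Haar measure respectively, with $\chi_2(x)\lesssim\chi_2(u^{-1}x)$ for $u\in U$. Then
$$\sum_i\chi_2(x_i^{-1}x)\lesssim\sum_i\int_{x_iU}\chi_2(y^{-1}x)\,dy\le\int_H\chi_2(y^{-1})\,dy<\infty .$$
For $1\le a\le\infty$, put $\chi=\chi_1^{1/a}\chi_2^{1/a'}$. Hölder's inequality in $i$, followed by integration, gives
$$\Big\|\sum_ic_i\,\chi(x_i^{-1}\,\cdot\,)\Big\|_{L^a(H)}\lesssim\|c\|_{\ell^a}. \tag{12}$$

*The lattice.* Choose a maximal $2$-separated set $(t_k\cdot e)$ in $\Omega$, and a maximal $2$-separated set of points $(n_j,e)$ in the leaf $\rho^{-1}(e)$. Put $\gamma_{jk}=(g_k\times t_k)\circ n_j\in G$. The points $\gamma_{jk}o$ form a lattice with $\delta=1$. Separation is clear. For the covering property, each point of $D$ is within distance $2$ of a leaf over some $t_k\cdot e$, and each point of that leaf is within distance $2$ of some $\gamma_{jk}o$.

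*A positive estimate.* Take $\varphi$ from Lemma 3 with $N$ large, and put
$$a=p/\kappa,\qquad b=q/\kappa,\qquad c_{jk}=|\lambda_{jk}|^\kappa,\qquad S=\sum_{j,k}c_{jk}\,|w\varphi_{\gamma_{jk}}|^\kappa .$$
Use invariance and (6), and then (12) on $\mathcal N$ with $\chi_1=\chi_2=\psi^\kappa$:
$$\begin{aligned}\|S\|_{L^a(\nu_h)}&\lesssim\sum_k\omega_{\mathbf s}^\kappa(t_k^{-1}\cdot h)\,\Big\|\sum_jc_{jk}\,\psi^\kappa(n_j^{-1}\,\cdot\,)\Big\|_{L^a(dn)}\\&\lesssim\sum_k\omega^\kappa_{\mathbf s}(t_k^{-1}\cdot h)\,\|c_{jk}\|_{\ell^a_j}.\end{aligned}$$
Let $\mathbf s_1=\frac{\mathbf m}{2\kappa}+\boldsymbol\eta$ and $\mathbf s_2=\frac{\mathbf m'}{2\kappa}+\boldsymbol\eta$, so that $\mathbf s=\mathbf s_1/b+\mathbf s_2/b'$. By (1), for large $N$ the functions $\omega_{\mathbf s_1}^\kappa$ and $\omega_{\mathbf s_2}^\kappa$ are integrable for left and right Haar measure on $T$ respectively. Taking them as $\chi_1,\chi_2$ in (12), with exponent $b$, we get
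$$\|S^{1/\kappa}\|_{p,q}=\|S\|_{a,b}^{1/\kappa}\lesssim\|\lambda\|_{\ell^{p,q}}.$$
In both uses of (12), the condition $\chi_2(x)\lesssim\chi_2(u^{-1}x)$ holds because left translations from a compact set change $1+|n|$, $1+|h|$ and $\Delta^{\mathbf s_2}(h)$ by bounded factors.

*Conclusion.* Let $f_\varepsilon=\sum\varepsilon_{jk}\lambda_{jk}\varphi_{\gamma_{jk}}$. If $\kappa\le1$, then $|wf_\varepsilon|\le S^{1/\kappa}$, and (9) follows.

If $1<\kappa\le2$, then $Q=\max(p,q,r)$ is finite. We use Minkowski's inequality and, for the only time in this paper, Khintchine's upper bound $(\mathbb E|\sum\varepsilon_ix_i|^Q)^{1/Q}\lesssim\|x\|_{\ell^2}\le\|x\|_{\ell^\kappa}$. They give
$$\big(\mathbb E\|f_\varepsilon\|_A^Q\big)^{1/Q}\le\big\|(\mathbb E|wf_\varepsilon|^Q)^{1/Q}\big\|_{p,q}\lesssim\|S^{1/\kappa}\|_{p,q}.$$
Since $r\le Q$, (9) follows again. Steps 1, 3 and 4 now apply with this $\varphi$. ∎

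## References

[CP] M. Calzi and M. M. Peloso, *Carleson and reverse Carleson measures on homogeneous Siegel domains*, Complex Anal. Oper. Theory 16 (2022). Numbering follows arXiv:2105.06342.

[CP0] M. Calzi and M. M. Peloso, *Holomorphic function spaces on homogeneous Siegel domains*, Dissertationes Math. 563 (2021), 1–168. Numbering as quoted in [CP].

[CP1] M. Calzi and M. M. Peloso, *Boundedness of Bergman projectors on homogeneous Siegel domains*, Rend. Circ. Mat. Palermo (2) 72 (2023), 2653–2701.

[G] S. G. Gindikin, *Analysis in homogeneous domains*, Russian Math. Surveys 19 (1964), 1–89.

[L1] D. H. Luecking, *A technique for characterizing Carleson measures on Bergman spaces*, Proc. Amer. Math. Soc. 87 (1983), 656–660.

[L2] D. H. Luecking, *Embedding theorems for spaces of analytic functions via Khinchine's inequality*, Michigan Math. J. 40 (1993), 333–358.

[NS] C. Nana and B. F. Sehba, *Carleson embeddings and two operators on Bergman spaces of tube domains over symmetric cones*, Integral Equations Operator Theory 83 (2015), 151–178.

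[V] E. B. Vinberg, *The theory of convex homogeneous cones*, Trans. Moscow Math. Soc. 12 (1965), 340–403.
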